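\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rt}{\mathrm{R}_t}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}
\newcommand{\oo}{\mathcal O}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}
\newtheorem*{mainteo}{Theorem}

\title{Steinitz classes of tamely ramified nonsolvable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
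For a number field $k$ and a finite group $G$, let $\rt(k,G)$ be the set of Steinitz classes of tame $G$-extensions of $k$. The conjecture that this set is a group contains the inverse Galois problem. We relate it to the conjecture of Colliot-Th\'el\`ene on weak approximation, in the special case known as the Grunwald problem with Brauer--Manin obstruction.

Assuming the latter, we determine the image of $\rt(k,G)$ modulo $|G|$-th powers for every nonsolvable group $G$ and show that it is a group. If $G$ also has a nontrivial normal $2$-subgroup, we determine $\rt(k,G)$ itself and show that it is a group for every $k$. The main step is to force a condition on all the ramified primes of an extension by prescribing only finitely many completions of a larger one.

\section*{Introduction}

If $K/k$ is an extension of number fields, the top exterior power of the $\oo_k$-module $\oo_K$ defines an element $\st(K/k)$ of the ideal class group $\cl(k)$, the \emph{Steinitz class}. For a finite group $G$, let $\rt(k,G)$ be the set of the classes obtained from tame Galois extensions of $k$ with group $G$. The central conjecture of the subject says that $\rt(k,G)$ is a subgroup of $\cl(k)$; see \cite{BGS} and \cite[Conjecture 1.1]{CC}.

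McCulloh \cite{Mc} proved it for abelian groups. For various nonabelian solvable groups see \cite{AM}, \cite{Bruche}, \cite{BGS}, \cite{CC}, \cite{Cobbe1} and \cite{Cobbe2}. Caputo and Cobbe \cite{CC} and McCulloh \cite{Mc2} found an explicit subgroup $\W(k,G)$ which always contains $\rt(k,G)$. For groups of even order the inclusion can be strict.

A group is not empty, so the conjecture implies that every finite group is a Galois group over every number field. It is therefore natural to ask whether it follows from the standard conjectures on the existence of Galois extensions. We consider the conjecture of Colliot-Th\'el\`ene \cite{CT} for quotients of $\mathrm{SL}_r$ by finite groups, which we call (BM) and recall in Definition \ref{BM}. Demeio \cite{Demeio} has recently proved it for solvable groups, after work of Harpaz and Wittenberg \cite{HW}. The difficulty is that (BM) prescribes finitely many completions and says nothing about the other ramified primes, all of which contribute to the Steinitz class.

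In Section \ref{secR} we define a group $\R(k,G)$ with
\[\W(k,G)^2\subseteq\R(k,G)\subseteq\W(k,G),\qquad \rt(k,G)\subseteq\R(k,G),\]
and in Section \ref{secmain} we prove the following result.

\begin{mainteo}
Let $G$ be a nonsolvable finite group or, more generally, one whose $2$-Sylow subgroups are trivial or noncyclic. Assume {\rm(BM)} over $k$ for the finite $k$-groups which are extensions of $G$ by an abelian group.
\begin{enumerate}
\item[(a)] $\rt(k,G)$ and $\R(k,G)$ have the same image in $\cl(k)/\cl(k)^{|G|}$.
\item[(b)] If $G$ has a nontrivial normal $l$-subgroup, for a prime $l$ such that $l-1$ is prime to the class number of $k$, then $\rt(k,G)=\R(k,G)$.
\end{enumerate}
\end{mainteo}

For $l=2$ there is no condition on $k$. Thus Colliot-Th\'el\`ene's conjecture implies the conjecture on Steinitz classes for every nonsolvable group with a nontrivial normal $2$-subgroup. This includes, for odd $q>3$, the groups $\mathrm{GL}_r(\F_q)$ with $r\geq2$ and $\mathrm{Sp}_{2g}(\F_q)$, as well as all double covers of nonabelian simple groups.

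The theorem does not settle the full conjecture. It is conditional for nonsolvable groups, and for a simple group it leaves an ambiguity of $|G|$-th powers. In Section \ref{secpart} we remove this ambiguity under a stronger approximation hypothesis. We also deduce from Demeio's theorem a statement that needs no conjecture: after multiplying any finite group by a suitable metabelian group, the conjecture becomes equivalent to the existence of one tame realization.

Imposing local conditions by enlarging the Galois group is a known device for real places; see \cite{EGST} and the references there. The use of Brauer classes follows Harari \cite{Ha94}, \cite{Ha07} and Loughran and Santens \cite{LS}. The new ingredient is the auxiliary group of Proposition \ref{control}.

\section{Preliminary results}

Let $\Gamma=\gal(\bar k/k)$, and write $\Gamma_F$ for the subgroup fixing an extension $F$ of $k$. For a place $v$, let $\Gamma_v$ be a decomposition group. If $v$ is finite, let $I_v$ be the inertia group and $\p_v$ the prime ideal. We write $\mu$ for the group of roots of unity in $\bar k$. Let $H$ be the Hilbert class field of $k$, so that $\gal(H/k)=\cl(k)$ and the real places split in $H$. All homomorphisms are continuous.

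From now on $G$ is a group of order $n$ whose $2$-Sylow subgroups are trivial or noncyclic. Every nonsolvable group is of this kind, by the theorems of Burnside and Feit--Thompson. If $e$ is the order of an element of $G$, then $(e-1)n/2e$ is an integer. For a finite place $v$ and a tame homomorphism $x:\Gamma_v\to G$, put
\[e(x)=|x(I_v)|,\qquad \st(x)=[\p_v]^{\frac{e(x)-1}{2}\frac{n}{e(x)}}\in\cl(k).\]
At an infinite place every $x$ is considered tame, and $\st(x)=1$. For a tame $\rho:\Gamma\to G$ with restrictions $\rho_v$, put $\st(\rho)=\prod_v\st(\rho_v)$.

\begin{teo}\label{formula}
If $\rho$ is tame and surjective, then $\st(\rho)$ is the Steinitz class of the corresponding $G$-extension.
\end{teo}

\begin{proof}
This combines Theorems 1.1 and 1.2 of \cite{Cobbe2}.
\end{proof}

For $\tau\in G$ of order $e$, let $E_\tau\subseteq k(\zeta_e)$ be the fixed field of the automorphisms $\zeta_e\mapsto\zeta_e^a$ for which $\tau^a$ is conjugate to $\tau$. Let $W(k,E_\tau)$ be the group of norms from $\cl(E_\tau)$. The group of Caputo and Cobbe is
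\[\W(k,G)=\prod_{\tau\in G}W(k,E_\tau)^{\frac{o(\tau)-1}{2}\frac{n}{o(\tau)}}.\]
At a finite place $v\nmid e$, there is a tame $x$ with $x(I_v)=\langle\tau\rangle$ if and only if $v$ splits completely in $E_\tau$. By Chebotarev's theorem, $\W(k,G)$ is therefore generated by the classes $\st(x)$, even if finitely many places are omitted.

Let $N$ be a finite $\Gamma$-group, that is, a finite $k$-group. We set
\[\Br(N)=\ker\left(H^2(N\rtimes\Gamma,\mu)\to H^2(\Gamma,\mu)\right).\]
A class $x\in H^1(k_v,N)$ gives a section $s_x:\Gamma_v\to N\rtimes\Gamma$, up to conjugation. For $b\in\Br(N)$ we define
\[\langle b,x\rangle=\inv_v(s_x^*b)\in\Q/\Z.\]
This is $0$ if $x$ is trivial. For a global class $x$, the reciprocity law gives $\sum_v\langle b,x_v\rangle=0$. Let $\Brnr(N)$ consist of the $b$ such that, for almost all $v$, we have $\langle b,x\rangle=0$ for all $x\in H^1(k_v,N)$. The group $G$ always carries the trivial action.

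\begin{defn}\label{BM}
We say that $N$ satisfies {\rm(BM)} if the following holds. Let $S$ be a finite set of places and let $x_v\in H^1(k_v,N)$, for $v\in S$, satisfy
\[\sum_{v\in S}\langle b,x_v\rangle=0\qquad\text{for all }b\in\Brnr(N).\]
Then some class in $H^1(k,N)$ restricts to $x_v$ at every $v\in S$.
\end{defn}

Choose an embedding of $N$ in $\mathrm{SL}_r$ and put $X=\mathrm{SL}_r/N$. Colliot-Th\'el\`ene's conjecture predicts that the Brauer--Manin obstruction is the only obstruction to weak approximation on $X$, and this implies (BM). Indeed, the Brauer group of $X$ is $H^2(N\rtimes\Gamma,\mu)$, and the maps $X(k_v)\to H^1(k_v,N)$ are surjective and locally constant. Moreover, an unramified class vanishes on $X(k_v)$ for almost all $v$. See \cite{DLN} and \cite{Ha07} for this translation.

\begin{teo}[Demeio]\label{demeio}
Every finite solvable $\Gamma$-group satisfies {\rm(BM)}.
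\end{teo}

\begin{proof}
See Theorem 1.1 and Corollary 1.3 of the preprint \cite{Demeio}.
\end{proof}

We need three standard cohomological computations.

\begin{lemma}\label{split}
Let $Z$ be $\Gamma$ or $\Gamma_v$, and let $N$ be a finite $Z$-group. Let $\pi:N\rtimes Z\to N^{\mathrm{ab}}$ be the cocycle given by projection. If $b\in H^2(N\rtimes Z,\mu)$ vanishes on $N$ and on $Z$, then $b=\pm\pi\cup\lambda$, where $\lambda\in H^1(Z,\Hom(N,\mu))$ is the image of $b$ in the Hochschild--Serre spectral sequence.
\end{lemma}

\begin{proof}
The spectral sequence gives an exact sequence
\[H^2(Z,\mu)\to\ker\left(H^2(N\rtimes Z,\mu)\to H^2(N,\mu)\right)\to H^1(Z,\Hom(N,\mu)).\]
The class $\pi\cup\lambda$ vanishes on $N$ and on $Z$, and it maps to $\pm\lambda$. So, for the right sign, $b\mp\pi\cup\lambda$ is inflated from $Z$. It vanishes on $Z$, hence it is zero.
\end{proof}

Write $G^{\mathrm{ab}}=\bigoplus_i\Z/n_i\Z$, where the $n_i$ are prime powers, and let $\pi_i:G\to\Z/n_i\Z$ be the projections.

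\begin{lemma}\label{structure}
Every $b\in\Br(G)$ can be written as
\[b=\sum_i\pi_i\cup a_i+\beta,\qquad a_i\in k^*/k^{*n_i}=H^1(k,\mu_{n_i}),\quad \beta\in H^2(G,\mu(k)).\]
If $v$ is finite and $x:\Gamma_v\to G$ is unramified, with Frobenius $g$, then
\[\langle b,x\rangle=\pm\sum_i\frac{\pi_i(g)\,v(a_i)}{n_i}.\]
In particular this value is a homomorphism in $g$, and it is identically zero for almost all $v$.
\end{lemma}

\begin{proof}
The restriction of $b$ to $G$ lies in $H^2(G,\mu)^\Gamma=\Hom(H_2(G,\Z),\mu(k))$. By the universal coefficient theorem it comes from some $\beta\in H^2(G,\mu(k))$. Now apply Lemma \ref{split} to $b-\beta$. For unramified $x$, the class $x^*\beta$ is inflated from $H^2(\hat\Z,\mu(k))=0$, and the other terms are given by local class field theory.
\end{proof}

Let $v\nmid m$ be a finite place of norm $q$. Let $T=\mu_m\rtimes\hat\Z$, where the generator $\phi$ of $\hat\Z$ acts as the $q$-th power. This group depends only on $m$ and on $q$ modulo $m$. An $m$-th root of a uniformizer defines a surjection $t_v:\Gamma_v\to T$. Every tame homomorphism whose ramification index divides $m$ factors through $t_v$.

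\begin{lemma}\label{tame}
Let $\gamma\in H^2(T,\mu_m)$ be the class of an extension $\tilde T$.
\begin{enumerate}
\item[(a)] $\inv_v(t_v^*\gamma)$ depends only on $\gamma$ and on $q$ modulo $m^2$.
\item[(b)] It changes sign if $\gamma$ is pulled back by the automorphism of $T$ which inverts $\mu_m$ and fixes $\phi$.
\item[(c)] If $q\equiv1\pmod{m^2}$, it is zero if and only if $\tilde T$ is abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse image in $\tilde T$ of $\mu_m\subseteq T$ is abelian of order $m^2$. So there is a homomorphism $\sigma:\mu_{m^2}\to\tilde T$ lifting $\zeta\mapsto\zeta^m$. Composed with the tame character $I_v\to\mu_{m^2}$, it splits $t_v^*\gamma$ over $I_v$. Up to a universal sign, $m\cdot\inv_v$ is the residue isomorphism
\[H^2(k_v,\mu_m)\cong H^1(\hat\Z,\Hom(I_v,\mu_m))=\Hom(\mu_{m^2},\mu_m)=\Z/m\Z.\]
It sends $t_v^*\gamma$ to
\[\zeta\mapsto\tilde\phi\,\sigma(\zeta^{1/q})\,\tilde\phi^{-1}\sigma(\zeta)^{-1},\]
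where $\tilde\phi$ lifts $\phi$. This gives (a) and (c). For (b), replace $\sigma(\zeta)$ by $\sigma(\zeta)^{-1}$.
\end{proof}

\section{The group $\R(k,G)$}\label{secR}

\begin{defn}
A character $\chi:\cl(k)\to\Q/\Z$ is \emph{obstructing} if there is $b\in\Br(G)$ such that
\begin{equation}\label{obstr}\chi(\st(x))=\langle b,x\rangle\end{equation}
for every place $v$ and every tame $x:\Gamma_v\to G$. We define $\R(k,G)$ as the intersection of the kernels of the obstructing characters.
\end{defn}

\begin{lemma}\label{bounds}
We have $\rt(k,G)\subseteq\R(k,G)$ and
\[\W(k,G)^2\subseteq\R(k,G)\subseteq\W(k,G).\]
If $G^{\mathrm{ab}}$ and $H_2(G,\Z)$ have odd order, then $\R(k,G)=\W(k,G)$.
\end{lemma}

\begin{proof}
The first inclusion follows from Theorem \ref{formula} and reciprocity. A character trivial on $\W(k,G)$ is obstructing, with $b=0$, so $\R(k,G)\subseteq\W(k,G)$.

Let $\chi$ and $b$ satisfy (\ref{obstr}). The class $b$ comes from $H^2(G\times\gal(F/k),\mu_m)$, for some multiple $m$ of $n$ and some finite Galois extension $F/k$. Let $v\nmid m$ be finite and unramified in $F$. Every $x:\Gamma_v\to G$ factors through $T$. Composing with the automorphism of Lemma \ref{tame}(b) gives $x'$ with $\st(x')=\st(x)$ and $\langle b,x'\rangle=-\langle b,x\rangle$. Hence $2\chi(\st(x))=0$, and $\chi$ kills $\W(k,G)^2$.

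Under the last hypothesis, restriction to $G$ and Lemma \ref{split} show that $b$ has odd order. Then $\chi(\st(x))=0$.
\end{proof}

The next lemma deals with the tame ramification at the real places and at the primes dividing $n$.

\begin{lemma}\label{allplaces}
Suppose that $\chi$ and $b$ satisfy {\rm(\ref{obstr})} for all $x$ at almost all places, and for all unramified $x$ at all finite places. Then $\chi$ is obstructing.
\end{lemma}

\begin{proof}
Write $b$ as in Lemma \ref{structure}. The second hypothesis says that $n_i\mid v(a_i)$ for all $i$ and all finite $v$. Let $S$ be a finite set of places, containing the infinite ones and the divisors of $n|\mu(k)|$, outside which (\ref{obstr}) holds.

Let $v$ be a finite place above $p$ and let $x:\Gamma_v\to G$ be tame. Let $m$ be the part of $n|\mu(k)|$ prime to $p$. The Galois extension
\[F=H\left(\mu_{m^2},\ a_i^{1/n_i}\text{ for }p\nmid n_i\right)\]
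of $k$ is unramified at $v$. Choose $v'\notin S$ with the same Frobenius in $F$ as $v$. The two places have the same ideal class and the same norm modulo $m^2$, and so the same group $T$. Write $x=y\circ t_v$ and put $x'=y\circ t_{v'}$. Then $\st(x')=\st(x)$.

The part of $b$ of order prime to $p$ comes from $H^2(G\times\gal(F/k),\mu_m)$. By Lemma \ref{tame}(a) it takes the same value at $x$ and at $x'$.

The $p$-part of $b$ vanishes at both. Indeed, if $p\mid n_i$, then $\pi_i\circ y$ is trivial on $\mu_m$, while $n_i$ divides $v(a_i)$ and $v'(a_i)$. The $p$-part of $y^*\beta$ is zero because $T$ has $p$-cohomological dimension $1$. Therefore
\[\langle b,x\rangle=\langle b,x'\rangle=\chi(\st(x')) =\chi(\st(x)).\]

Now let $v$ be real and let $x$ have image $\langle g\rangle$ of order $2$. Every ray class contains infinitely many primes. So there is $\varpi\equiv1\pmod 8$ which generates a prime $v'\notin S$, is negative at $v$ and is positive at the other real places. Let $\rho:\Gamma\to\langle g\rangle$ correspond to $k(\sqrt\varpi)$. It ramifies only at $v$ and $v'$. By reciprocity,
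\[\langle b,x\rangle=-\langle b,\rho_{v'}\rangle=-\chi(\st(\rho_{v'}))=0,\]
since $\p_{v'}$ is principal.
\end{proof}

The following argument is a variant of Harari's formal lemma \cite{Ha94}.

\begin{lemma}\label{adelic}
Let $c\in\R(k,G)$, let $B$ be a finite subgroup of $\Br(G)$, let $S_0$ be a finite set of finite places and let $F/k$ be a finite extension. There are a finite set of places $S\supseteq S_0$ and tame homomorphisms $x_v:\Gamma_v\to G$, for $v\in S$, such that:
\begin{enumerate}
\item[(a)] $\prod_{v\in S}\st(x_v)=c$, and $\sum_{v\in S}\langle b,x_v\rangle=0$ for all $b\in B$;
\item[(b)] $x_v$ is unramified for $v\in S_0$;
\item[(c)] if $\rho:\Gamma\to G$ has $\rho_v$ conjugate to $x_v$ for all $v\in S$, then $\rho(\Gamma_F)=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
To a tame local homomorphism $x$ attach the element
\[\iota(x)=(\st(x),\langle\,\cdot\,,x\rangle)\]
of the finite group $\cl(k)\times\Hom(B,\Q/\Z)$. Let $\Lambda$ be the subgroup generated by the values which $\iota$ takes at infinitely many places. For almost all $v$, all the values at $v$ lie in $\Lambda$. For finite $v$, the values on unramified homomorphisms form a subgroup $U_v$, by Lemma \ref{structure}.

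Every character of our finite group has the form $(c',f)\mapsto\chi(c')-f(b)$ with $b\in B$. If it kills $\Lambda$ and all the $U_v$, then $\chi$ is obstructing by Lemma \ref{allplaces}, so $\chi(c)=0$. By duality,
\[(c,0)\in\Lambda+\sum_vU_v.\]
Thus $(c,0)$ is a sum of unramified values at finitely many distinct places and of finitely many values which occur at infinitely many places. We realize the latter at distinct new places outside $S_0$. At the places of $S_0$ not yet used we take $x_v$ trivial. This gives (a) and (b).

Finally, for each $g\in G$ we add a new place which splits completely in the Galois closure of $F$ and has $U_v=0$. There we take the unramified homomorphism with Frobenius $g$. This preserves (a). In (c), the subgroup $\rho(\Gamma_F)$ then meets every conjugacy class of $G$, so it equals $G$.
\end{proof}

\section{Weak approximation and ramified primes}\label{secmain}

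Put $d=n!$.

\begin{lemma}\label{deep}
There is a finite Galois extension $F_0/k$, containing $H(\mu_n)$, with the following property. If a prime $l\mid n$ divides the order of the image of $\gamma\in\Gamma$ in $\cl(k)$, then it divides the order of $\gamma^d|_{F_0}$.
\end{lemma}

\begin{proof}
Fix $l$. For a finite Galois extension $F/k$, let $Z_F$ be the set of the $\gamma\in\Gamma$ such that $l$ divides the order of $\gamma|_H$ but not that of $\gamma^d|_F$. These sets are closed, and they decrease as $F$ grows.

Suppose that $\gamma$ lies in all of them. Then its pro-$l$ component has finite order and acts nontrivially on $H$. By the theorem of Artin and Schreier, the nontrivial elements of finite order in $\Gamma$ are complex conjugations. These act trivially on $H$, which is a contradiction. By compactness some $Z_F$ is empty. Take the compositum of these fields, for $l\mid n$, with $H(\mu_n)$.
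\end{proof}

We fix $F_0$. Let $B_0$ be the group of the $b\in\Br(G)$ such that, for almost all $v$ splitting completely in $F_0$, we have $\langle b,x\rangle=0$ for all $x:\Gamma_v\to G$.

\begin{lemma}\label{finite}
The group $B_0$ is finite.
\end{lemma}

\begin{proof}
Since $H^2(G,\mu(k))$ is finite, it suffices by Lemma \ref{structure} to consider the $b\in B_0$ of the form $\sum_i\pi_i\cup a_i$. Fix $i$, and choose $g\in G$ with $\pi_i(g)=1$ and $\pi_j(g)=0$ for $j\neq i$.

At a finite place $v\nmid n$ splitting completely in $F_0$, there is a totally ramified $x$ with image $\langle g\rangle$. For almost all such $v$, the equality $\langle b,x\rangle=0$ says that $a_i$ is an $n_i$-th power in $k_v$. By Chebotarev's theorem $a_i$ is an $n_i$-th power in $F_0$. So it lies in the finite group $H^1(\gal(F_0/k),\mu_{n_i})$.
\end{proof}

In the rest of this section we assume that \emph{every finite $\Gamma$-group which is an extension of $G$ by an abelian group satisfies} (BM).

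\begin{prop}\label{control}
Let $S$ be a finite set of places and let $x_v:\Gamma_v\to G$, for $v\in S$, satisfy $\sum_{v\in S}\langle b,x_v\rangle=0$ for all $b\in B_0$. Then there is $\rho:\Gamma\to G$ such that:
\begin{enumerate}
\item[(a)] $\rho_v$ is conjugate to $x_v$ for all $v\in S$;
\item[(b)] for every finite $v\notin S$, the homomorphism $\rho_v$ is tame and $e(\rho_v)$ is prime to the order of $[\p_v]$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct an extension $\tilde G$ of $G$ to which the $x_v$ lift, but to which the local homomorphisms violating (b) do not.

\medskip\noindent\emph{Step 1: the group $\tilde G$.}
Each $x_v$ defines an \'etale $k_v$-algebra of degree $n$. By weak approximation and Krasner's lemma, one polynomial of degree $n$ over $k$ defines all these algebras. Let $K_1$ be its splitting field with $\mu_n$ adjoined. The exponent of $\gal(K_1/k)$ divides $d$, and $x_v$ is trivial on $\Gamma_v\cap\Gamma_{K_1}$ for $v\in S$. Put $K=K_1F_0$ and $E=G\times\Gamma$.

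Consider the finitely many triples $j=(C,D,\psi)$ in which:
\begin{itemize}
\item $C$ is a subgroup of $G$ of prime order $l$, for which we fix an isomorphism $\kappa:C\to\Z/l\Z$;
\item $D$ is a subgroup with $\Gamma_K\subseteq D\subseteq\Gamma_{K_1}$;
\item $\psi:D\to\mu_l$ is a homomorphism trivial on $\Gamma_K$.
\end{itemize}
Put $\beta_j=\kappa\cup\psi\in H^2(C\times D,\mu_l)$. By Shapiro's lemma, these classes define a class
\[\beta\in H^2(E,M),\qquad M=\bigoplus_j\Ind_{C\times D}^E\mu_l,\]
and hence an extension $1\to M\to\tilde E\to E\to1$.

By the double coset formula, $\beta$ vanishes on a closed subgroup $Z$ of $E$ if and only if each $\beta_j$ vanishes on the intersection of $C\times D$ with each conjugate of $Z$. This holds for the normal subgroup $Z=1\times\Gamma$, because $\kappa$ is trivial there. Choosing a splitting over this subgroup, we can write $\tilde E=\tilde G\rtimes\Gamma$, where the finite $\Gamma$-group $\tilde G$ is an extension of $G$ by $M$.

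\medskip\noindent\emph{Step 2: local liftings.}
A homomorphism $x:\Gamma_v\to G$ lifts to $H^1(k_v,\tilde G)$ if and only if $\beta$ vanishes on its graph $Z_x\subseteq E$. This happens in each of the following cases.
\begin{enumerate}
\item[(i)] $x$ is trivial on $\Gamma_v\cap\Gamma_{K_1}$. Then $\kappa$ is trivial on all the intersections considered in Step 1.
\item[(ii)] $v$ splits completely in $F_0$. Then $\psi$ is trivial on these intersections.
\item[(iii)] $v$ is finite and unramified in $K$, and $x$ is unramified. Then $\kappa$ and $\psi$ restrict to unramified characters, whose cup product is zero.
\end{enumerate}
On the other hand, we claim the following.
\begin{enumerate}
\item[(iv)] Let $v\nmid n$ be finite and unramified in $K$. If a prime $l$ divides both $e(x)$ and the order of $[\p_v]$, then $x$ does not lift.
\end{enumerate}
Let $\phi\in\Gamma_v$ be a Frobenius element. Then $x(\phi^d)=1$ and $\phi^d\in\Gamma_{K_1}$. Let $D$ be generated by $\phi^d$ and $\Gamma_K$. By Lemma \ref{deep}, the cyclic group $D/\Gamma_K$ has order divisible by $l$. So we can choose $\psi:D/\Gamma_K\to\mu_l$ with $\psi(\phi^d)\neq1$. Let $C$ be the subgroup of order $l$ of $x(I_v)$.

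The group $Z_x\cap(C\times D)\cong x^{-1}(C)\cap D$ is the absolute Galois group of a finite extension of $k_v$ containing $\mu_l$. On this group $\kappa\circ x$ is ramified, because $I_v\subseteq D$. The character $\psi$ is unramified, and it is nontrivial because the group contains $\phi^d$. The cup product of two such characters of order $l$ is nonzero. This proves (iv).

\medskip\noindent\emph{Step 3: every $\tilde b\in\Brnr(\tilde G)$ is inflated from an element of $B_0$.}
Choose a multiple $m$ of $n$ and a finite Galois extension $K'\supseteq K(\mu_{m^2})$ of $k$ such that $\Gamma_{K'}$ acts trivially on $\tilde G$ and $\tilde b$ comes from $H^2(\tilde G\rtimes\gal(K'/k),\mu_m)$.

Let $u,u'\in M$. At almost every place splitting completely in $K'$, we have $T=\mu_m\times\hat\Z$, and there is a homomorphism $T\to M$ sending a generator of $\mu_m$ to $u$ and $\phi$ to $u'$. Since $\tilde b\in\Brnr(\tilde G)$, Lemma \ref{tame}(c) shows that lifts of $u$ and $u'$ commute in the central extension of $M$ by $\mu_m$ defined by $\tilde b$. So this extension is abelian. As $\mu$ is divisible, $\tilde b$ restricts to $0$ in $H^2(M,\mu)$.

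Put $\hat M=\Hom(M,\mu)$ and consider the exact sequence
\[H^2(E,\mu)\to\ker\left(H^2(\tilde E,\mu)\to H^2(M,\mu)\right)\to H^1(E,\hat M).\]
Let $\lambda\in H^1(E,\hat M)$ be the image of $\tilde b$. We show that $\lambda=0$.

Suppose that $x:\Gamma_v\to G$ has a lift $\tilde x$, and let $\Gamma_v$ act on $M$ through $Z_x$. For each $1$-cocycle $z:\Gamma_v\to M$, the product $z\tilde x$ is another lift. The inverse image of $Z_x$ in $\tilde E$ is $M\rtimes\Gamma_v$, split by $\tilde x$, and Lemma \ref{split} gives
\[\langle\tilde b,z\tilde x\rangle-\langle\tilde b,\tilde x\rangle=\pm\inv_v(z\cup\lambda|_{Z_x}).\]
For almost all $v$ the left side is zero for all $z$, and then $\lambda|_{Z_x}=0$ by local duality.

By (iii), this applies to all unramified $x$ at almost all places. Enlarge $K'$ so that $\lambda$ comes from the finite group $G\times\gal(K'/k)$. By Chebotarev's theorem, every cyclic subgroup of this group is conjugate to the image of such a $Z_x$. Inflation is injective on $H^1$, so $\lambda$ vanishes on every cyclic subgroup. Now Shapiro's isomorphism
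\[H^1(E,\hat M)\cong\bigoplus_j\Hom(C\times D,\Z/l\Z)\]
is given by restriction followed by projection. Each component of $\lambda$ is thus a homomorphism vanishing on every element, and $\lambda=0$.

Hence $\tilde b$ is inflated from some $b\in H^2(E,\mu)$. Since $\tilde b$ vanishes on $\Gamma$, so does $b$. By (ii), every local homomorphism at a place splitting completely in $F_0$ lifts to $\tilde G$. Therefore $b\in B_0$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $S'$ be the union of $S$, the places dividing $n$ and the places ramified in $K$. Let $x_v$ be trivial for $v\in S'\setminus S$. By (i), every $x_v$ with $v\in S'$ has a lift $\tilde x_v$. By Step 3 and the hypothesis,
\[\sum_{v\in S'}\langle\tilde b,\tilde x_v\rangle=0\qquad\text{for all }\tilde b\in\Brnr(\tilde G).\]
By (BM), there is a class in $H^1(k,\tilde G)$ with these restrictions. Its image $\rho$ satisfies (a) and is trivial at the places of $S'\setminus S$. At a finite place outside $S'$ it is tame and it lifts to $\tilde G$, so (b) follows from (iv).
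\end{proof}

To remove the remaining ambiguity we twist by a cocycle with values in an abelian normal subgroup, as in the classical method of Scholz and Reichardt (see \cite[Chapter IX]{NSW}).

\begin{lemma}\label{twist}
Suppose that $G$ has a nontrivial normal $l$-subgroup and that $l-1$ is prime to $|\cl(k)|$. Let $\rho:\Gamma\to G$ be tame, with $\rho(\Gamma_{H(\mu_n)})=G$. For every $c\in\cl(k)$ and every finite set of places $S$, there is a tame $\rho':\Gamma\to G$ such that $\st(\rho')=\st(\rho)c^n$ and $\rho'_v$ is conjugate to $\rho_v$ for $v\in S$.
\end{lemma}

\begin{proof}
Let $A\neq1$ be an elementary abelian normal $l$-subgroup of $G$. Let $\Gamma$ act on it by conjugation through $\rho$, and put $\hat A=\Hom(A,\mu_l)$. Enlarge $S$ to contain the infinite places, the divisors of $n$ and the places where $\rho$ ramifies. The group $\Sigma$ of the classes in $H^1(k,\hat A)$ unramified outside $S$ is finite. Choose a finite Galois extension $F\supseteq H(\mu_n)$ of $k$ over which $\rho$ and all these classes become trivial.

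Write $c=c_1^{l-1}$. Since $[k(\mu_l):k]$ is prime to $|\cl(k)|$, there is $\sigma\in\Gamma$ which fixes $\mu_l$ and has image $c_1$ in $\cl(k)$. Multiplying it by an element of $\Gamma_{H(\mu_n)}$, we may assume that $\rho(\sigma)=1$.

Choose $2l$ places $v_1,\dots,v_{2l}\notin S$, unramified in $F$ and with Frobenius $\sigma|_F$. Fix an embedding $\theta:\mu_l\to A$. Let $z_i:\Gamma_{v_i}\to A$ be the Kummer character of a uniformizer, composed with $\theta$. Each $\xi\in\Sigma$ restricts at $v_i$ to the unramified homomorphism with Frobenius $\xi(\sigma)$. Its local pairing with $z_i$ is, up to a fixed sign,
\[\xi(\sigma)\circ\theta\in\Hom(\mu_l,\mu_l)=\Z/l\Z.\]
This does not depend on $i$, so the sum of the $2l$ pairings is zero.

By the Poitou--Tate sequence \cite[(8.6.10)]{NSW}, there is $z\in H^1(k,A)$ which is trivial at the places of $S$, agrees with $z_i$ on $I_{v_i}$, and is unramified elsewhere. Put $\rho'(\gamma)=z(\gamma)\rho(\gamma)$. This homomorphism has ramification index $l$ at each $v_i$ and the same index as $\rho$ at every other place. Hence
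\[\st(\rho')=\st(\rho)\,c_1^{2l\cdot\frac{l-1}{2}\frac nl}=\st(\rho)\,c^n.\qedhere\]
\end{proof}

\begin{teo}\label{main}
Assume {\rm(BM)} for the finite $\Gamma$-groups which are extensions of $G$ by an abelian group.
\begin{enumerate}
\item[(a)] We have $\rt(k,G)\cdot\cl(k)^n=\R(k,G)\cdot\cl(k)^n$.
\item[(b)] If $G$ has a nontrivial normal $l$-subgroup and $l-1$ is prime to $|\cl(k)|$, then $\rt(k,G)=\R(k,G)$.
\end{enumerate}
In both cases the extensions can be chosen unramified at any given finite set of primes and linearly disjoint from any given finite extension of $k$.
\end{teo}

\begin{proof}
The inclusions from left to right follow from Lemma \ref{bounds}.

Conversely, let $c\in\R(k,G)$. Let $S_0$ be the given set of primes, and let $F$ contain $H(\mu_n)$ and the given extension. By Lemma \ref{finite} we can apply Lemma \ref{adelic} with $B=B_0$, and then Proposition \ref{control}. We obtain a tame $\rho$, unramified at $S_0$, with $\rho(\Gamma_F)=G$ and
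\[\st(\rho)=c\prod_{v\notin S}\st(\rho_v).\]

Let $v\notin S$ be finite and put $e=e(\rho_v)$, so that the order of $[\p_v]$ is prime to $e$. If $e$ is odd, write $[\p_v]=u^e$; then $\st(\rho_v)=u^{n(e-1)/2}$. If $e$ is even, write $[\p_v]=u^{2e}$; then $\st(\rho_v)=u^{n(e-1)}$. In both cases $\st(\rho_v)\in\cl(k)^n$. With Theorem \ref{formula}, this proves (a).

In case (b), Lemma \ref{twist} gives a tame $\rho'$ with $\st(\rho')=c$ and with the same restrictions at $S$. By Lemma \ref{adelic}(c) we still have $\rho'(\Gamma_F)=G$.
\end{proof}

\section{Some consequences}\label{secpart}

When the Brauer classes play no role, the answer is the explicit group of Caputo and Cobbe.

\begin{prop}
Let $G=\mathrm{Sp}_{2g}(\F_q)$, with $g\geq1$ and $q$ odd. Under the hypothesis of Theorem \ref{main}, we have $\rt(k,G)=\W(k,G)$.
\end{prop}

\begin{proof}
The group $G$ has a centre of order $2$ and contains a quaternion group. Its abelianization and its Schur multiplier have odd order. Apply Theorem \ref{main}(b) and Lemma \ref{bounds}.
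\end{proof}

The next result uses Theorem \ref{demeio} and no conjecture.

\begin{prop}
Let $G_0$ be any finite group. Put $m=\mathrm{lcm}(1,\dots,4|G_0|)$ and $P=\Z/m\Z\rtimes(\Z/m\Z)^*$. For every number field $k$, the set $\rt(k,G_0\times P)$ is a group if and only if $k$ has a tame $G_0$-extension. In that case it equals $\R(k,P)^{|G_0|}$.
\end{prop}

\begin{proof}
The condition is clearly necessary.

The group $P$ is a product of permutation groups of degree at most $4|G_0|$, one for each prime dividing $m$. So its exponent is $m$. It is solvable, its $2$-Sylow subgroups are noncyclic, and it has a nontrivial normal $2$-subgroup. Hence Theorem \ref{main}(b) applies to $P$, by Theorem \ref{demeio}.

For $\tau\in\Z/m\Z$ we have $E_\tau=k$. Take $\tau$ of order $m$ and of order $2$. Since $m-1$ and $m/2$ are coprime, Lemma \ref{bounds} gives $\cl(k)^{|P|/m}\subseteq\R(k,P)$. With $G=G_0\times P$ and $n=|G|$, it follows that
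\[\cl(k)^{n/m}\subseteq\R(k,P)^{|G_0|}.\]

Let $(g_0,g_1)\in G$ have order $e$, and let $g_1$ have order $e_1$. Since $g_0^{m/2}=1$, the integers $m/e$ and $m/e_1$ have the same parity. Therefore
\[\frac{e-1}{2}\frac ne-\frac{e_1-1}{2}\frac n{e_1}=\frac n{2m}\left(\frac m{e_1}-\frac me\right)\]
is a multiple of $n/m$. Thus every tame $(\rho_0,\rho_1):\Gamma\to G$ satisfies
\[\st(\rho_0,\rho_1)\in\st(\rho_1)^{|G_0|}\,\cl(k)^{n/m},\]
where $\st(\rho_1)$ is computed for the group $P$. This gives $\rt(k,G)\subseteq\R(k,P)^{|G_0|}$.

Now let $\rho_0:\Gamma\to G_0$ be tame and surjective. By Theorem \ref{main}, each class of $\R(k,P)$ comes from a tame surjection $\rho_1$ which is unramified where $\rho_0$ ramifies and for which $(\rho_0,\rho_1)$ is surjective. Then
\[\st(\rho_0,\rho_1)=\st(\rho_0,1)\,\st(\rho_1)^{|G_0|}.\]
Since $\st(\rho_0,1)\in\cl(k)^{n/m}$, these classes fill $\R(k,P)^{|G_0|}$.
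\end{proof}

We finish with the groups not covered by Theorem \ref{main}(b). The construction of Proposition \ref{control} cannot exclude a prime whose ramification index is prime to the order of its class. Such primes can be excluded if one is allowed to restrict the inertia groups directly, as in the strong approximation property predicted by Loughran and Santens \cite{LS}. We need only the following weak form of it.

Let $N$ be a finite $\Gamma$-group. Let $\mathcal C$ be a generating subset, stable under conjugation, under $\Gamma$ and under powers prime to $|N|$. We say that $(N,\mathcal C)$ satisfies (SA) if there are a finite subgroup $B\subseteq\Br(N)$ and a finite set of places $S_1$ with this property: for every finite $S\supseteq S_1$, every family $(x_v)_{v\in S}$ orthogonal to $B$ comes from a global class whose inertia group at each finite $v\notin S$ is trivial or generated by an element of $\mathcal C$.

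\begin{prop}
Let $A=\F_2[\cl(k)]$, with $\Gamma$ acting by translation through $\gal(H/k)$. Let $N=G\times A$, and let $\mathcal C$ be the set of the pairs $(g,\delta)$, where $g\in G$ and $\delta$ belongs to the natural basis of $A$. If $(N,\mathcal C)$ satisfies {\rm(SA)}, then $\rt(k,G)=\R(k,G)$.
\end{prop}

\begin{proof}
Let $c\in\R(k,G)$. Apply Lemma \ref{adelic} to the restriction of $B$ to $G$. Enlarge $S$, with trivial $x_v$, so that it contains $S_1$ and the divisors of $2n$. The family $(x_v,0)$ is orthogonal to $B$, so (SA) gives a global class $(\rho,z)$. The homomorphism $\rho$ is tame and surjective.

If $\rho$ ramifies at a finite $v\notin S$, then $z(I_v)=\{0,\delta\}$ for a basis element $\delta$. This subgroup is stable under $\Gamma_v$, so the Frobenius at $v$ fixes $\delta$. Hence $\p_v$ is principal, and $\st(\rho)=\prod_{v\in S}\st(x_v)=c$. The opposite inclusion is Lemma \ref{bounds}.
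\end{proof}

\end{document}
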